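\documentclass[aps,prd,preprint]{revtex4}
\usepackage{amsmath,slashed}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\zh}{\hat{\mathbf z}}
\newcommand{\NME}{\langle{\cal O}^{\cal H}[n]\rangle}
\begin{document}

\title{Prompt $J/\psi$ production in the Regge limit of QCD:\\
Reggeon fusion to all orders in the quark velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the fusion of two Reggeized gluons into a $c\bar c$ Fock state at order
$\alpha_s^2$ without expanding in the relative quark velocity $v$. All $S$- and
$P$-wave amplitudes and the $S$--$D$ mixing term are obtained in elementary functions,
with their full dependence on spin and on both gluon virtualities. We prove that their
velocity expansion converges for $v^2<1$ at all transverse momenta and list its
$O(v^2)$ coefficients. For the two color-octet channels fitted at the Tevatron, we
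derive two-sided bounds on the all-order correction to the hadronic cross section,
valid for every non-negative unintegrated gluon distribution. At $v^2=0.23$ the
correction amounts to a small known shift of the collision energy and a constant
rescaling of the matrix element, with a remainder below 13\% for $^1S_0^{(8)}$ at
$p_T\ge5$~GeV and below 3.2\% for $^3S_1^{(8)}$ at $p_T\ge20$~GeV. This limits the
relativistic error in extrapolating these contributions from the Tevatron to the LHC.
\end{abstract}

\maketitle

\section{Introduction}

At the Tevatron and the LHC, charmonium is produced with a transverse mass far below
the collision energy $\sqrt S$. The incoming gluons then carry appreciable transverse
momenta. High-energy factorization \cite{HEF} accounts for these momenta, and the parton
Reggeization approach (PRA) \cite{Lipatov} supplies gauge-invariant off-shell amplitudes.
Nonrelativistic QCD (NRQCD) \cite{BBL} describes the formation of the meson through
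nonperturbative matrix elements (NMEs) ordered in the quark velocity $v$.

Using the amplitudes of Ref.~\cite{KVS} (see also Ref.~\cite{Hagler}), Saleev, Nefedov
and Shipilova \cite{SNS} fitted the color-octet NMEs to Tevatron data and predicted the
prompt $J/\psi$ spectra at the LHC. They worked at leading order (LO) in both $\alpha_s$
and $v$. Later work has added fragmentation logarithms \cite{KNS}, tree-level
next-to-leading-order corrections with a fit to the LHC data \cite{PBLM}, and one-loop
impact factors \cite{FLNSW}. In all of these, each Fock state is still treated at
lowest order in $v$, although $v^2\approx0.23$ for charmonium.

In collinear factorization the $O(v^2)$ terms are known and reach tens of percent
\cite{Xu,HK}. Relativistic corrections are also known at large $p_T$ and for
fragmentation functions \cite{BL,frag}, in some channels to all orders \cite{Cui}, and
soft gluon factorization resums a class of them \cite{SGF}. With two off-shell gluons,
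the closest results are the light-front calculations of color-singlet $\eta_c$ and
$\chi_{c0}$ production \cite{Babiarz} and the angular-momentum projections made in the
color evaporation model \cite{CV}. To our knowledge, even the $O(v^2)$ coefficients of
the color-octet NRQCD channels have not been obtained in this setting.

In this paper we remove the expansion in $v$ from all the $2\to1$ subprocesses of
Ref.~\cite{SNS}, that is, from the whole $O(\alpha_s^2)$ cross section. We then bound
the resulting change in the two channels that contain all five nonzero fitted NMEs of
that work. The results are analytic, and no new fit is made.

\section{Model}

We consider the subprocess
\begin{equation}
R(q_1)+R(q_2)\to c(p)+\bar c(\bar p),\qquad p=P/2+k,\quad \bar p=P/2-k .
\end{equation}
Here $q_i=e_i+q_{iT}$, where $e_i=x_iP_i$ is a light-like fraction of the beam
momentum, $q_i^2=-t_i$, and $\varphi$ is the angle between $\vc q_{1T}$ and
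$\vc q_{2T}$. In the pair rest frame $k=(0,mv\,\vc n)$ with $\vc n^2=1$. We write
\begin{equation}
\gamma=\sqrt{1+v^2},\quad E=\gamma m,\quad M=2E,\quad \beta=v/\gamma,\quad
h=1-1/\gamma .
\end{equation}
Thus $M$ and $M_T^2=M^2+p_T^2=2e_1\cdot e_2$ depend on $v$. With $T=t_1+t_2$,
$r=\sqrt{t_1t_2}$, $D=M^2+T$ and $C=\cos\varphi$, we define
\begin{equation}
a=\frac{M^2}{D},\quad \rho=\frac{2r}{D},\quad \lambda=\sqrt{1-\rho^2},\quad
\kappa=\frac{M_T^2}{D}=1+\rho C,\quad \zeta=a\kappa,\quad w=\beta\lambda .
\end{equation}

For a pair in the state $n={}^{2S+1}L_J^{(1,8)}$, the master formula of
Ref.~\cite{SNS} reads
\begin{equation}
\sigma_n(v^2;S)\equiv\frac{d\sigma_n}{dp_Tdy}
=p_T\int dt_1d\varphi_1\,\Phi(x_1,t_1,\mu^2)\Phi(x_2,t_2,\mu^2)
\frac{\overline{|{\cal A}_n|^2}}{M_T^4},
\label{master}
\end{equation}
where $x_{1,2}=M_Te^{\pm y}/\sqrt S$ and $\Phi$ is the unintegrated gluon distribution.
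We keep $m$ and $\mu$ fixed when $v$ varies. For spinors normalized to $\bar uu=2m$,
\begin{equation}
\overline{|{\cal A}_n|^2}=\frac{1}{64E}\,\frac{\NME}{N_{\rm col}(2J+1)}
\sum_{{\rm colors},\,J_z}|{\cal A}_n|^2 .
\label{norm}
\end{equation}
Here $N_{\rm col}=6$ (8) for singlets (octets), and ${\cal A}_n$ is the projection of
the amplitude on the state $n$ with the factor $|\vc k|^L$ removed.

The Taylor coefficients of Eq.~(\ref{master}) in $v^2$ are the short-distance
coefficients of the NRQCD operators with additional relative derivatives. In
particular, $v^2$ is replaced by
$\langle v^2\rangle=\langle{\cal P}^{\cal H}[n]\rangle/(m^2\NME)$ \cite{Xu}. This is
the class of operators used in Refs.~\cite{Xu,HK}, and ``all orders in $v$'' refers to
it throughout. As in those works, operators with explicit gluon field strengths and the
recoil from soft radiation are not included. If
$\langle v^{2l}\rangle=\langle v^2\rangle^l$, as in the color-singlet resummation of
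Ref.~\cite{BCKLY}, one simply sets $v^2=\langle v^2\rangle$. For octets this is a model
assumption. We use it only for numerical illustration, since every formula below holds
at each $v$ separately.

Let $\varepsilon_i=e_i/\sqrt{t_i}$ and $\Delta=(q_1-q_2)/2$. Up to a phase, the PRA
amplitude is \cite{HEF,Lipatov}
\begin{align}
{\cal A}&=g_s^2\,\bar u\left[T^AT^B
\frac{\slashed\varepsilon_1(\slashed p-\slashed q_1+m)\slashed\varepsilon_2}
{(p-q_1)^2-m^2}+(1,A\leftrightarrow2,B)
+\frac{2}{M^2}[T^A,T^B]\slashed\Gamma\right]{\rm v},
\label{start}\\
\Gamma&=V_-+\frac{t_1e_1-t_2e_2}{2r},\qquad
V_-=(q_2\cdot\varepsilon_1)\varepsilon_2-(q_1\cdot\varepsilon_2)\varepsilon_1
+(\varepsilon_1\cdot\varepsilon_2)\Delta ,\nonumber
\end{align}
where $\Gamma$ is the Lipatov vertex, with $P\cdot\Gamma=0$. We now bring it to a form
that can be projected exactly.

In the pair rest frame $q_{1,2}=(\omega_{1,2},\pm q\zh)$, with
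$\omega_i=(D-2t_i)/(2M)$ and $q=E\lambda/a$. The conditions $e_i^2=e_i\cdot q_i=0$ and
$e_i\cdot P=M_T^2/2$ give
\begin{equation}
e_{1,2}=\frac{\kappa}{\lambda}
\left(q,\ \sqrt{t_{1,2}}\,\vc u_{1,2}\pm\omega_{1,2}\zh\right),\qquad
\vc u_{1,2}=(\cos\chi,\mp\sin\chi,0).
\label{frame}
\end{equation}
This is the usual frame of two-photon physics \cite{Budnev}. From
$2e_1\cdot e_2=M_T^2$ and $q^2+\omega_1\omega_2=D/2$ we find
\begin{equation}
c\equiv\cos2\chi=(C+\rho)/\kappa,\qquad
\sin^22\chi=\lambda^2\sin^2\varphi/\kappa^2 .
\label{angle}
\end{equation}
We shall need the vectors $\vc b=(b_x,b_y,0)$ and $\bar{\vc b}=(b_x,-b_y,0)$, where
\begin{equation}
b_x=\frac{\sqrt{t_1}-\sqrt{t_2}}{M}\cos\chi,\qquad
b_y=\frac{\sqrt{t_1}+\sqrt{t_2}}{M}\sin\chi .
\end{equation}

With $z=n_z$, the quark denominators in Eq.~(\ref{start}) are $-\frac12D(1\mp wz)$.
We apply the Dirac equation once to the left and once to the right and average the two
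results. The numerators become $X\pm Y$, with
\begin{equation}
X=\bar u\left(\slashed V_+-\gamma^{[\mu}\gamma^\nu\gamma^{\sigma]}
\varepsilon_{1\mu}\Delta_\nu\varepsilon_{2\sigma}\right){\rm v},\qquad
Y=\bar u\slashed V_-{\rm v},
\end{equation}
and $V_+=(k\cdot\varepsilon_1)\varepsilon_2+(k\cdot\varepsilon_2)\varepsilon_1$.
Separating the color structures gives
\begin{align}
{\cal A}&=-\frac{2g_s^2}{D}\left(\{T^A,T^B\}\,G
+[T^A,T^B]\,(wz\,G+\bar u\slashed H{\rm v})\right),\label{split}\\
G&=\frac{X+wzY}{1-w^2z^2},\qquad H=V_--\frac{D}{M^2}\Gamma .\nonumber
\end{align}
For on-shell gluons the $H$ term vanishes, and Eq.~(\ref{split}) is the known
factorization of the color dependence \cite{GHL}. Off shell, the only addition is a
vector current with a coefficient $H$ that does not depend on $\vc n$.

Since $V_-=M_T^2(\Delta+e_2-e_1)/(2r)$, we have
\begin{equation}
H=-\frac{M_T^2}{2rM^2}\left[T(\Delta+e_2-e_1)+\frac{t_1e_1-t_2e_2}{\kappa}\right].
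\end{equation}
Put $C'=2(1-a)C$, so that $\kappa T=T+rC'$. Inserting Eq.~(\ref{frame}) and using
$2M(t_1\omega_1+t_2\omega_2)=M^2T-T^2+4r^2$, we obtain the spatial part
\begin{equation}
\vc H=-\frac{\kappa E}{a\lambda}\,\vc d,\qquad
\vc d=\vc b-C'\bar{\vc b}+(\rho-C')\zh .
\label{d}
\end{equation}

The function $G$ is the Abelian amplitude, so it is invariant under
$\varepsilon_i\to\varepsilon_i+{\rm const}\cdot q_i$. In $G$ we may therefore take
$\varepsilon_i=(\kappa/\lambda)(\sqrt{t_i}/q,\vc u_i)$. In terms of Pauli spinors
$\xi,\eta$ and the matrix $\Pi=1-h\,\vc n\vc n^T$, the exact bilinears are
\begin{align}
\bar u\slashed V{\rm v}&=-2E\,\xi^\dagger\boldsymbol\sigma\cdot\Pi\vc V\,\eta,\nonumber\\
\bar u\gamma^{[\mu}\gamma^\nu\gamma^{\sigma]}{\rm v}\,
\varepsilon_{1\mu}\Delta_\nu\varepsilon_{2\sigma}
&=2\xi^\dagger\left[im\,\boldsymbol\varepsilon_1\cdot
(\boldsymbol\Delta\times\boldsymbol\varepsilon_2)
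-\boldsymbol\sigma\cdot(\vc B\times\vc k)\right]\eta,
\end{align}
where $\vc B=\varepsilon_1^0\,\boldsymbol\Delta\times\boldsymbol\varepsilon_2
+\Delta^0\boldsymbol\varepsilon_2\times\boldsymbol\varepsilon_1
+\varepsilon_2^0\,\boldsymbol\varepsilon_1\times\boldsymbol\Delta$. In this gauge,
apart from a common factor $\kappa^2/\lambda^2$,
\begin{align}
\vc V_+&=-\beta E\,\big((c+1)n_x,\,(c-1)n_y,\,0\big),\nonumber\\
\lambda\vc V_-&=E\left[2(\vc b+\rho\bar{\vc b})+(2\rho-c\lambda^2/a)\zh\right],\nonumber\\
\vc B&=2E(\zh\times\vc b+b_xb_y\zh),\qquad
\boldsymbol\varepsilon_1\cdot(\boldsymbol\Delta\times\boldsymbol\varepsilon_2)
=-q\sin2\chi .
\end{align}
Because $\Pi$ leaves $\vc B\times\vc n$ unchanged, these terms combine into
\begin{align}
{\cal A}&=g_s^2\frac{a\kappa^2}{\lambda^2}\,\xi^\dagger\left[\{T^A,T^B\}F
+[T^A,T^B]\Big(wzF-\frac{\lambda}{\zeta}\,\boldsymbol\sigma\cdot\Pi\vc d\Big)\right]\eta,
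\label{main}\\
F&=\frac{\beta\,\boldsymbol\sigma\cdot\Pi W\vc n-i\lambda\sin2\chi/(\gamma a)}
{1-w^2z^2},\qquad
W=\begin{pmatrix}-c-1&2b_xb_y&2\rho b_x\\
-2b_xb_y&1-c&-2\rho b_y\\
2b_x&2b_y&2\rho-c\lambda^2/a\end{pmatrix}.\nonumber
\end{align}

\section{Results}

We begin with the partial waves. Equation~(\ref{main}) is a polynomial in $\vc n$
divided by $1-w^2z^2$. Every partial wave is therefore a finite combination of
\begin{equation}
I_{2l}=\int_0^1\frac{z^{2l}dz}{1-w^2z^2};\qquad
I_0=\frac{1}{2w}\ln\frac{1+w}{1-w},\quad I_2=\frac{I_0-1}{w^2},\quad
I_4=\frac{I_2-1/3}{w^2}.
\end{equation}
Let $\langle\cdots\rangle$ denote the average over $\vc n$, and put
$\vc g=W\zh=2\rho\bar{\vc b}+W_{zz}\zh$. From
\[
\vc n\cdot W\vc n=-c(1-z^2)-n_x^2+n_y^2+2z(\vc b+\rho\bar{\vc b})\cdot\vc n+W_{zz}z^2
\]
we get
\begin{equation}
\vc f\equiv\Big\langle\frac{z\,\vc n\,(\vc n\cdot W\vc n)}{1-w^2z^2}\Big\rangle
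=(I_2-I_4)\vc f_1+I_4\vc f_2,\quad
\vc f_1=\vc b+\rho\bar{\vc b}-c\zh,\quad \vc f_2=W_{zz}\zh .
\end{equation}

The spin-triplet part of the commutator term in Eq.~(\ref{main}) is
$-(\lambda/\zeta)\,\boldsymbol\sigma\cdot\vc s(\vc n)$, with
$\vc s(\vc n)=\Pi[\vc d-\zeta\beta^2zW\vc n/(1-w^2z^2)]$. Its $J=1$ part is
$\vc s_S+\frac12(3\vc n\vc n^T-1)\vc s_D$, where
\begin{align}
\vc s_S&=\langle\vc s\rangle=(1-h/3)\,\vc d-\zeta\beta^2(I_2\vc g-h\vc f),\label{sS}\\
\vc s_D&=\langle(3\vc n\vc n^T-1)\vc s\rangle
=-\tfrac23h\,\vc d+\zeta\beta^2[I_2\vc g-(3-2h)\vc f].
\end{align}
These are the $^3S_1^{(8)}$ and $^3D_1^{(8)}$ amplitudes, and their product gives the
$S$--$D$ mixing term.

The $^3P_J$ amplitudes come from the anticommutator term. They are the trace,
antisymmetric and symmetric traceless parts ${\cal T}_J$ ($J=0,1,2$) of the matrix
\begin{equation}
{\cal T}=3\Big\langle\frac{\Pi W\vc n\,\vc n^T}{1-w^2z^2}\Big\rangle
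=\tfrac32(I_0-I_2)W+\tfrac32(3I_2-I_0)\,\vc g\zh^T-hQ .
\label{T}
\end{equation}
Here $Q$ is symmetric, with $Q\zh=3\vc f$, $Q_{xy}=0$ and
\[
Q_{xx,yy}=-\tfrac34(I_0-2I_2+I_4)(2c\pm1)+\tfrac32(I_2-I_4)W_{zz}.
\]

In Eq.~(\ref{norm}) the spin projection gives a factor 2. The color sums are $8/3$,
$20/3$ and $12$ for the singlet, the symmetric octet and the antisymmetric octet. The
squared amplitudes to all orders in $v$ are thus
\begin{equation}
\frac{\overline{|{\cal A}_n|^2}}{M_T^4}=\frac{\pi^2\alpha_s^2\NME}{MD^2}\times
\begin{cases}
\dfrac{5\,I_0^2\sin^2\varphi}{6\gamma^2}, & n={}^1S_0^{(8)},\\[3mm]
\dfrac{\vc s_S^2}{2\lambda^2}, & n={}^3S_1^{(8)},\\[3mm]
\dfrac{18\lambda^2I_2^2\sin^2\varphi}{\gamma^2M^2}, & n={}^1P_1^{(8)},\\[3mm]
\dfrac{10\,\zeta^2\,{\rm tr}({\cal T}_J^T{\cal T}_J)}{3(2J+1)\lambda^4M^2},
& n={}^3P_J^{(8)}.
\end{cases}
\label{all}
\end{equation}
For $^1S_0^{(1)}$ and $^3P_J^{(1)}$, the corresponding octet line is multiplied by
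$8/15$.

The expansion of Eq.~(\ref{all}) converges for $|v^2|<1$ at all $t_1$, $t_2$ and
$\varphi$. Indeed, in this complex disk ${\rm Re}\,M^2>0$, so $|D|>T\ge2r$ and
$|\rho|<1$. Hence $M$, $D$, $\kappa$ and $1\pm\rho$ have no zeros. Neither does
\[
(1+v^2)(1-w^2z^2)=1+v^2(1-z^2+\rho^2z^2),\qquad 0\le z\le1,
\]
since the last bracket has modulus at most one. All factors in Eq.~(\ref{all}) are
therefore analytic in the disk.

Next we extract the $O(v^2)$ terms. Let $\nu=\lambda^2/\zeta$ and $U=C+\rho$.
Equation~(\ref{angle}) gives
$b_{x,y}^2=(1-a\mp\rho)(1\pm\rho)(1\pm C)/(2\zeta)$, and hence
\[
\vc b^2=\nu-1,\quad \vc b\cdot\bar{\vc b}=(1-a)C\nu-\rho,\quad c=\rho+aC\nu,\quad
W_{zz}=2\rho-U\nu .
\]
Substitution yields
\begin{equation}
\vc d^2=\nu(1-\zeta),\quad \vc g^2=\nu^2U^2-4\rho C\nu,\quad
\vc d\cdot\vc g=\nu\,\Omega,\quad \Omega=2(1-a)C^2-\rho U .
\label{prod}
\end{equation}
Let $W_J$ be the irreducible parts of $W$. The quantities
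$N_J={\rm tr}(W_J^TW_J)/\nu^2$ and $Z_J=\lambda^2\,\vc g\cdot W_J\zh/\nu^2$ are
\begin{align}
N_0&=\tfrac13(U+2aC)^2,& Z_0&=\tfrac13(\lambda^2U-2\rho\zeta)(U+2aC),\nonumber\\
N_1&=2[1-\zeta-(1-a)^2C^2],& Z_1&=2\rho\zeta[\rho-(1-a)C],\label{NZ}\\
N_2&=2\zeta+\tfrac23(U-aC)^2,& Z_2&=\tfrac23[\lambda^2U(U-aC)-\rho\zeta(2U+aC)].\nonumber
\end{align}
To first order, Eqs.~(\ref{sS}) and (\ref{T}) become
\[
\vc s_S=\vc d-\frac{v^2}{6}(\vc d+2\zeta\vc g),\qquad
{\cal T}=W+\frac{v^2}{10}\left[2\lambda^2(W+2\vc g\zh^T)-{\rm tr}\,W-W-W^T\right].
\]
The remaining dependence on $v$ enters through $M$. With
$\partial=M^2\partial/\partial M^2$, we have $\partial a=a(1-a)$,
$\partial\rho=-a\rho$ and $\partial\zeta=\zeta(1-2a)+a^2$. It follows that
$\partial N_J=-2aN_J+Y_J$, where
\[
Y_0=2aC(U+2aC),\qquad Y_1=2(2a-a^2-\zeta),\qquad Y_2=2(\zeta+a^2).
\]
Equation~(\ref{all}) therefore equals its LO value times $1+v^2R[n]+O(v^4)$, with
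\begin{align}
R[^1S_0]&=-\frac32-2a+\frac23\lambda^2,\nonumber\\
R[^3S_1]&=-\frac{11}{6}-\frac a\kappa
-\frac{\zeta}{1-\zeta}\Big(1-2a+\frac a\kappa+\frac23\Omega\Big),\label{R}\\
R[^3P_J]&=-\frac32-4a+\frac25\lambda^2-h_J+\frac{Y_J+\frac45Z_J}{N_J}.\nonumber
\end{align}
Here $h_{0,1,2}=1,0,\frac25$, and all variables are taken at $M=2m$.

These results pass the following checks.
\begin{enumerate}
\item At $v=0$, Eqs.~(\ref{all})--(\ref{NZ}) reproduce Eqs.~(27) and (28) of
Ref.~\cite{KVS}, including their normalization.
\item For $t_1=t_2=0$, Eq.~(\ref{main}) gives the familiar angular distribution of
$gg\to c\bar c$, proportional to
$(7+9\beta^2z^2)[1+2\beta^2(1-z^2)-\beta^4-\beta^4(1-z^2)^2]/(1-\beta^2z^2)^2$.
\item In the same limit, $\overline{|{\cal A}_n|^2}/\gamma$ is proportional to the
annihilation rate. We recover the factor $1-\frac43v^2+\frac{68}{45}v^4$ for $^1S_0$
\cite{BP}, and $1-\frac73v^2$ and $1-2v^2$ for $^3P_0$ and $^3P_2$ \cite{BMV}.
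\item For $t_2=0$, after averaging over $\varphi$,
\[
R[^1S_0]=-\frac{5+12a}{6},\qquad
\sum_JN_JR[^3P_J]=-\frac{31+88a+136a^2}{20}.
\]
Both polynomials, and their relative normalization, agree with the limit $s\to\infty$
at fixed $u$ of the $\gamma q\to c\bar c[n]q$ results in Eqs.~(28) and (29) of
Ref.~\cite{HK}.
\item For $p_T\to\infty$, $R[^3S_1]$ tends to the fragmentation value $-11/6$ \cite{BL}.
\end{enumerate}

We now turn to the hadronic cross section. A subscript 0 on $D$, $M_T$ and $\zeta$ will
denote their values at $v=0$. Define
\begin{equation}
\theta=\frac{M_{T0}^2}{M_T^2},\quad \bar a=\frac{2M^2}{2M^2+p_T^2},\quad
\ell=\frac{1}{2\beta}\ln\frac{1+\beta}{1-\beta}-1,\quad
\tilde\ell=\frac{\ell}{1-h/3}.
\end{equation}
We shall prove that, for positive NMEs, every $\Phi\ge0$ and all $v>0$, $S$, $y$ and
$p_T>0$,
\begin{equation}
K_-[n]\,\sigma_n(0;\theta S)\le\sigma_n(v^2;S)\le K_+[n]\,\sigma_n(0;\theta S),
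\label{bound}
\end{equation}
where
\begin{align}
K_-[^1S_0^{(8)}]&=\gamma^{-3}(1-\beta^2\bar a)^2
\left[1+\tfrac13\beta^2\bar a(2-\bar a)\right]^2,\nonumber\\
K_+[^1S_0^{(8)}]&=\gamma^{-3}\exp\frac{[\max(0,2\ell-1+\theta)]^2}{2\ell},\label{K0}\\
K_-[^3S_1^{(8)}]&=K_\infty\theta\left[(1-\beta^2\bar a)^2-\delta\right],\qquad
K_+[^3S_1^{(8)}]=K_\infty\theta\,(1+\delta).\label{K1}
\end{align}
Here $K_\infty=\gamma^{-3}(1-h/3)^2$ is the gluon-fragmentation limit, and
\begin{equation}
\delta=\frac{M^2}{M_T^2}\Big(1+\frac{8m^2}{p_T^2}\Big)^2
\left[6\tilde\ell(1+3h)+\tfrac{27}{4}\tilde\ell^2(1+h)^2\right].
\end{equation}

The fractions $x_{1,2}$ at $(v^2,S)$ equal those at $(0,\theta S)$. Both cross sections
in Eq.~(\ref{bound}) thus contain the same non-negative weight $\Phi\Phi$. It is enough
to bound the ratio $K$ of Eq.~(\ref{all}) to its value at $v=0$, at every point with
$\vc q_{1T}+\vc q_{2T}=\vc p_T$. There $T\ge p_T^2/2$ and $T\ge2r$, so that
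\begin{equation}
a\le\bar a,\quad |\kappa-1|\le\rho\le1-a,\quad
\zeta=\kappa^2\frac{M^2}{M_T^2}\le\lambda^2,\quad
\frac{D_0}{D}=1-\beta^2a=1-(1-\theta)\kappa .
\label{kin}
\end{equation}
In particular, $\nu\ge1$ and $\kappa\le2$.

For $^1S_0^{(8)}$ we have $\gamma^3K=(1-\beta^2a)^2I_0^2$. The power series of $I_0$
gives $1+\beta^2\lambda^2/3\le I_0\le1+\ell\lambda^2$. For the lower bound we use
$\lambda^2\ge a(2-a)$ and note that $(1-\beta^2a)[1+\beta^2a(2-a)/3]$ decreases with
$a$. For the upper bound we use $\lambda^2\le\kappa(2-\kappa)$, which gives
\[
\ln(\gamma^3K)\le2\left[(2\ell-1+\theta)\kappa-\ell\kappa^2\right].
\]
Maximizing over $\kappa\ge0$ completes the proof of Eq.~(\ref{K0}).

For $^3S_1^{(8)}$ we have $\gamma^3K=\theta\,\vc s_S^2/[\nu(1-\zeta_0)]$. We need three
estimates:
\begin{equation}
\kappa^2|\vc d\cdot\vc g|\le3\nu,\qquad
\kappa^2|\vc d\cdot\vc f_i|\le9\nu,\qquad
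\zeta\vc g^2,\ \zeta\vc f_i^2\le\tfrac{27}{16}\nu .
\label{est}
\end{equation}
To obtain the first, put $x=\rho C=\kappa-1$. Since $\rho\le1-a\le1$,
\[
2x^2-x-1\le\Omega\le2-x-x^2 ,
\]
so $|\Omega|\le(1+\kappa)(2-\kappa)$. The function $\kappa^2(1+\kappa)(2-\kappa)$ is
largest at $\kappa=(3+\sqrt{73})/8$, where it is below 2.84.

For the other two, Eq.~(\ref{prod}) and $\nu\ge1$ imply
\[
\vc d^2\le\nu,\qquad |\vc f_2|\le|\vc g|\le\nu(|C|+\rho),\qquad
\vc f_1^2\le(1+\rho)^2(\nu-1)+1\le(1+\rho)^2\nu .
\]
The third estimate follows from $\zeta\le\zeta\nu=\lambda^2$ and
$\lambda^2(1+\rho)^2\le27/16$. We also get $\kappa^2|\vc d\cdot\vc f_1|\le8\nu$.
Finally, $|\vc d\cdot\vc f_2|/\nu\le(|C|+\rho)|\rho-C'|$. For $C<0$ this is at most 6,
and $\kappa\le1$. For $C\ge0$ it is at most $(1+\rho)\max(2-\rho,\rho)\le9/4$, and
$\kappa\le2$. This establishes Eq.~(\ref{est}).

The vector $\vc f/I_2$ is a convex combination of $\vc f_1$ and $\vc f_2$, and
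$\beta^2I_2\le\ell$. Squaring Eq.~(\ref{sS}) and using Eqs.~(\ref{kin}) and
(\ref{est}), we find
\begin{equation}
\left|\frac{\vc s_S^2}{\nu(1-h/3)^2}-(1-\zeta)\right|\le\frac{M^2}{M_T^2}
\left[6\tilde\ell(1+3h)+\tfrac{27}{4}\tilde\ell^2(1+h)^2\right].
\end{equation}
It remains to divide by $1-\zeta_0$. The identity
\begin{equation}
D^2(1-\zeta)=T^2+M^2(\vc q_{1T}-\vc q_{2T})^2
\label{zeta}
\end{equation}
shows that $1/(1-\zeta_0)\le(1+8m^2/p_T^2)^2$ and that $D^2(1-\zeta)$ does not decrease
with $M$. Since $(\vc q_{1T}-\vc q_{2T})^2\le2T$, it also shows that $1-\zeta$ does not
increase with $M$. Hence $(1-\beta^2\bar a)^2\le(1-\zeta)/(1-\zeta_0)\le1$, and
Eq.~(\ref{K1}) follows.

Table~\ref{tab} evaluates the bounds for $m=1.55$~GeV and $v^2=0.23$. Over the
tabulated ranges and beyond, each bound is monotonic in $p_T$. Therefore
\begin{equation}
\frac{\sigma_n(v^2;S)}{\sigma_n(0;\theta S)}=
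\begin{cases}
0.753\pm0.091, & n={}^1S_0^{(8)},\ p_T\ge5\ {\rm GeV},\\
0.675\pm0.021, & n={}^3S_1^{(8)},\ p_T\ge20\ {\rm GeV},
\end{cases}
\label{num}
\end{equation}
where the intervals are strict limits for all energies, rapidities and gluon
distributions. The accompanying shift of $\sqrt S$ is about 3\% at $p_T=5$~GeV, 1\% at
10~GeV and 0.3\% at 20~GeV.

The corrections are large, but they mostly change the normalization. Dividing the
Kimber--Martin--Ryskin fit values of Ref.~\cite{SNS} by the central values in
Eq.~(\ref{num}) gives
\begin{align}
\langle{\cal O}^{J/\psi}[^1S_0^{(8)}]\rangle&:\quad
1.84\times10^{-2}\to2.44\times10^{-2}\ {\rm GeV}^3,\nonumber\\
\langle{\cal O}^{J/\psi}[^3S_1^{(8)}]\rangle&:\quad
2.23\times10^{-3}\to3.30\times10^{-3}\ {\rm GeV}^3 .
\end{align}
With these rescaled NMEs, the two all-order contributions reproduce the LO ones at the
shifted energy to within 13\% and 3.2\% in the ranges of Eq.~(\ref{num}). This holds at
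the Tevatron and the LHC simultaneously. For $10\le p_T\le20$~GeV the $^3S_1^{(8)}$
remainder is below 17\%. The same bounds, with the appropriate $v^2$, apply to the
$S$-wave octet contributions to $\psi'$ and $\chi_{cJ}$ production. For comparison, the
scale uncertainty found in Ref.~\cite{SNS} is a factor of 2 to 5.

Lastly, the direction of $\vc s_S$ fixes the polarization of the $^3S_1^{(8)}$ pair.
Let $\vc Z$ be the unit vector along the helicity axis. The LO result of
Ref.~\cite{KNS}, Eq.~(13), applied to a pair of mass $M$, reads
\[
\frac{(\vc d\cdot\vc Z)^2}{\vc d^2}=\frac{4M^2C^2(t_1x_1-t_2x_2)^2}
{D^2(1-\zeta)\left[M^2(x_1-x_2)^2+p_T^2(x_1+x_2)^2\right]}.
\]
By Eq.~(\ref{zeta}), this is at most $(1+\tanh|y|)^2M^2/p_T^2$. The sine of the angle
between $\vc s_S$ and $\vc d$ is at most the ratio of the lengths of the second and
first terms in Eq.~(\ref{sS}). We bound this ratio with Eq.~(\ref{est}) and
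$1-\zeta\ge(1-\bar a)^2$. For every $\Phi\ge0$, the longitudinal fraction then obeys
\begin{equation}
f_L\le\frac{M^2}{p_T^2}\left[1+\tanh|y|
+\frac{3\sqrt3}{2}\tilde\ell(1+h)\Big(1+\frac{2M^2}{p_T^2}\Big)\right]^2 .
\end{equation}
For the parameters of Table~\ref{tab}, $y=0$ and $p_T\ge20$~GeV, this gives
$\lambda_\theta=(1-3f_L)/(1+f_L)\ge0.83$. The relative motion of the quarks therefore
cannot remove the transverse polarization of this channel.

\section{Conclusions}

We have extended the $O(\alpha_s^2)$ PRA description of prompt $J/\psi$ production from
lowest order to all orders in the relative quark velocity. Equation~(\ref{all})
replaces the LO squared amplitudes with no additional integration, its velocity
expansion converges for $v^2<1$, and Eq.~(\ref{R}) gives its first terms.
Equation~(\ref{bound}) shows, independently of the gluon distribution, that the main
effect on the fitted octet channels is a change of normalization. At $v^2=0.23$ it is
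compensated by raising the $^1S_0^{(8)}$ NME by about one third and the $^3S_1^{(8)}$
NME by about one half.

The improvement is in the order in $v$, and we have not shown that it gives a better
fit to the data. That requires a numerical refit, including the color-singlet
$\chi_{cJ}$ and $S$--$D$ mixing terms, which we have calculated but not bounded. The
$O(\alpha_s^3)$ subprocess $R+R\to c\bar c[^3S_1^{(1)}]+g$ remains at LO in $v$. It is
subdominant in Ref.~\cite{SNS}, and its collinear counterpart receives only a small
relativistic correction \cite{Xu,HK}.

\begin{table}[h]
\caption{\label{tab}The bounds (\ref{K0}) and (\ref{K1}) for $m=1.55$~GeV and
$v^2=0.23$, rounded outward. For these values $h=0.0983$, $\ell=0.0704$ and
$K_\infty=0.686$. The $^3S_1^{(8)}$ bounds are not informative at small $p_T$.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$p_T$/GeV&$\theta$&$K_-[^1S_0^{(8)}]$&$K_+[^1S_0^{(8)}]$
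&$K_-[^3S_1^{(8)}]$&$K_+[^3S_1^{(8)}]$\\
\hline
$\to0$&0.813&0.546&0.734&---&---\\
5&0.940&0.662&0.768&---&---\\
10&0.980&0.711&0.814&0.563&0.734\\
20&0.995&0.727&0.836&0.654&0.696\\
40&0.999&0.731&0.842&0.677&0.689\\
70&1.000&0.732&0.844&0.683&0.687\\
$\to\infty$&1&0.733&0.844&0.685&0.686\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
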